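\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\st}{^{\star}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Surjective holomorphic maps onto symmetric products]{Surjective holomorphic mappings onto symmetric products of a compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Surjective holomorphic maps, compact Riemann surfaces, symmetric product, Remmert--Stein theorem}
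\subjclass[2020]{Primary 32H35, 14J50; Secondary 14H40}

\begin{abstract}
We determine all surjective holomorphic maps $\Sym^m(X)\to\Sym^n(Y)$, where $X$ and $Y$ are compact Riemann surfaces and $Y$ has genus at least three. No relation between $m$, $n$ and the two genera is assumed. Necessarily $m=n$, and the map is induced by a map of $X$ onto $Y$, up to a classical involution of the symmetric square of a plane quartic. We also prove a splitting theorem of Remmert--Stein type for maps from products onto $\Sym^n(Y)$. The hypotheses on $Y$ in both theorems are sharp for every $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By a theorem of Remmert and Stein \cite{RS}, a proper holomorphic map between products of $n$ bounded planar domains acts on each variable separately. Edigarian and Zwonek \cite{EZ} found the analogous phenomenon for symmetric products of the disk. Their theorem was extended to bounded planar domains by Chakrabarti and Gorai \cite{CG}, and to a class of open Riemann surfaces by Bharali, Biswas, Divakaran and Janardhanan.

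To state the last result, we regard a point of $\Sym^n(Y)$ as an effective divisor $y_1+\dots+y_n$ on $Y$. A holomorphic map $\phi:X\to Y$ induces the map
\[
 \Sym^n(\phi): x_1+\dots+x_n\longmapsto \phi(x_1)+\dots+\phi(x_n).
\]
All Riemann surfaces in this paper are connected.

\begin{result}[{\cite{BBDJ}}]\label{r:open}
Let $X$ be obtained by removing a non-empty indiscrete set from a compact Riemann surface, and let $Y$ be a bordered Riemann surface with $\mathcal C^2$-smooth boundary. Every proper holomorphic map $\Sym^n(X)\to\Sym^n(Y)$ equals $\Sym^n(\phi)$ for a proper holomorphic map $\phi:X\to Y$.
\end{result}

The authors of \cite{BBDJ} raise the problem of describing the surjective holomorphic maps when $X$ and $Y$ are \emph{compact}. Write $g$ for the genus of $Y$. The earlier results on this problem that we know of are of three kinds.
\begin{itemize}
\item For $n\leq g-1$, Schreieder \cite[Corollary~26]{Sch} has classified the dominant rational maps from a product of $n$ curves to $\Sym^n(Y)$. This line of work goes back to Lie, Wirtinger and Martens \cite{Mar}.
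\item If $X$ and $Y$ have the \emph{same} genus $g>2$, and $n\leq 2g-3$, $n\neq g-1$, then surjective maps are induced by isomorphisms. This is obtained in \cite{BBDJ} from the work of Ciliberto and Sernesi \cite{CS}.
\item For larger $n$, the results concern \emph{isomorphisms}. For $g>2$, Fakhruddin \cite{Fa} proved that $\Sym^n(Y)$ determines $Y$, and Biswas and G\'omez \cite{BG} proved that $\Aut(\Sym^n(Y))=\Aut(Y)$ if $n>2g-2$. See also \cite{BSV}.
\end{itemize}
The range $n\geq g$ is of a different nature from the range $n<g$. There $\Sym^n(Y)$ is birational to the product of the Jacobian with $\PP^{n-g}$, so dominant rational maps are plentiful. Any rigidity must come from the map being holomorphic at every point.

We solve the problem for all $g\geq 3$, all $n$ and all $X$. We begin with a splitting theorem. By a \emph{plane quartic} we mean a non-hyperelliptic compact Riemann surface of genus three, canonically embedded in $\PP^2$.

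\begin{theorem}\label{t:split}
Let $Y$ be a compact Riemann surface of genus at least three that is not a plane quartic. Let $X$ be a compact Riemann surface, $M$ a compact connected complex manifold, and $F:X\times M\to\Sym^n(Y)$, $n\geq1$, a surjective holomorphic map. Then either $F(x,z)$ is independent of $x$, or there are surjective holomorphic maps $\phi:X\to Y$ and $G:M\to\Sym^{n-1}(Y)$ such that
\[
 F(x,z)=\phi(x)+G(z)\qquad\forall (x,z)\in X\times M.
\]
\end{theorem}

Here $\Sym^0(Y)$ is a point. Induction on the number of factors gives the compact counterpart of the Remmert--Stein theorem.

\begin{corollary}\label{c:curves}
Let $Y$ be as in Theorem~\ref{t:split}, let $X_1,\dots,X_m$ be compact Riemann surfaces, and let $F:X_1\times\dots\times X_m\to\Sym^n(Y)$ be a surjective holomorphic map. After renumbering the factors, there are surjective holomorphic maps $\phi_j:X_j\to Y$, $j=1,\dots,n$, such that
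\[
 F(x_1,\dots,x_m)=\phi_1(x_1)+\dots+\phi_n(x_n).
\]
\end{corollary}

If $Y$ is a plane quartic, let $\iota$ be the involution of $\Sym^2(Y)$ that sends a divisor $D$ to the residual intersection of $Y$ with the line spanned by $D$. This classical map is the only exception in our second theorem.

\begin{theorem}\label{t:sym}
Let $X$ and $Y$ be compact Riemann surfaces, $Y$ of genus at least three. Let $F:\Sym^m(X)\to\Sym^n(Y)$, $m,n\geq1$, be a surjective holomorphic map. Then $m=n$, and there is a surjective holomorphic map $\phi:X\to Y$ such that either
\begin{itemize}
\item[$(a)$] $F=\Sym^n(\phi)$, or
\item[$(b)$] $n=2$, $Y$ is a plane quartic, and $F=\iota\circ\Sym^2(\phi)$.
\end{itemize}
\end{theorem}

In particular, the degree of $F$ is an $n$-th power, and every surjective holomorphic self-map of $\Sym^n(Y)$ is an automorphism. Theorem~\ref{t:sym} contains the results in the second and third items above, and its proof does not use Torelli's theorem.

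The hypotheses on $Y$ cannot be weakened for any $n\geq 2$.

\begin{theorem}\label{t:sharp}
Let $n\geq2$.
\begin{itemize}
\item[$(a)$] If $Y$ has genus at most two or is a plane quartic, then some surjective holomorphic map from a product of $n$ compact Riemann surfaces onto $\Sym^n(Y)$ is not of the form given in Corollary~\ref{c:curves}.
\item[$(b)$] For each $g\leq2$ there is a $Y$ of genus $g$ such that $\Sym^n(Y)$ has a surjective holomorphic self-map not induced by a self-map of $Y$. For $g=2$, this map can be taken to be an automorphism of infinite order.
\end{itemize}
\end{theorem}

We do not classify the maps that occur in Theorem~\ref{t:sharp}. Nor do we treat products in which both factors have dimension greater than one.

The proof of Result~\ref{r:open} rests on boundary behaviour, which has no counterpart here. We proceed instead as follows, when $\dim M=n-1$.
\begin{itemize}
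\item[$(i)$] We push the partial differential of $F$ along $X$ forward to $\Sym^n(Y)$. This produces cohomology classes with values in the endomorphisms of the tangent bundle. Such classes are constrained by the quadrics through the canonical curve, and this forces the class of $F(\{x\}\times M)$ to be a multiple of that of $p+\Sym^{n-1}(Y)$.
\item[$(ii)$] It follows that, for each holomorphic $1$-form on $Y$, a certain non-negative form on a cover of $X\times M$ has integral zero. The resulting pointwise identity is a partial fraction expansion in the $1$-form, and its poles reveal the splitting.
\end{itemize}
The trace on differential forms is a familiar tool in the study of finite maps; see \cite{To} for a recent instance. The cohomology needed in $(i)$ is close to that computed by Kempf \cite{Ke2} and Krug \cite{Kr}.

\section{Preliminaries about the symmetric products}\label{s:prelim}

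In Sections~\ref{s:prelim}--\ref{s:sym}, $Y$ is a compact Riemann surface of genus $g\geq3$, with canonical bundle $K$. We write $V:=H^0(Y,K)$ and $Y^{(n)}:=\Sym^n(Y)$. General references are \cite{ACGH, Mac}.

Let $q:Y\times Y^{(n-1)}\to Y^{(n)}$ be the addition map. The map $(y,D)\mapsto(y,y+D)$ identifies $Y\times Y^{(n-1)}$ with the hypersurface $\{(y,D):y\leq D\}$ of $Y\times Y^{(n)}$. This has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\phi$ and $F$ be holomorphic maps from a connected manifold to $Y$ and to $Y^{(n)}$. If $\phi\leq F$ on a non-empty open set, then $\phi\leq F$ everywhere, and $F-\phi$ is a holomorphic map to $Y^{(n-1)}$.
\end{itemize}
For $p\in Y$, put $H_p:=p+Y^{(n-1)}$. These hypersurfaces are ample, and have a common class $\eta\in H^{1,1}(Y^{(n)})$.

For a holomorphic $1$-form $\alpha$ we write $\alpha\st:=i\overline{\alpha}$. On a compact Riemann surface, $\ip{\alpha}{\beta}:=\int\alpha\wedge\beta\st$ is a Hermitian inner product. We omit the wedge sign in products of cohomology classes.

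Each $\omega\in V$ determines a holomorphic form on $Y^{(n)}$, again denoted by $\omega$, whose pull-back to $Y^n$ is $\omega(y_1)+\dots+\omega(y_n)$. This identifies $V$ with $H^{1,0}(Y^{(n)})$. In the same way $H^1(Y^{(n)},\OO)=H^1(Y,\OO)$, and the latter space is $V^*$ by Serre duality. Fix an orthonormal basis $\omega_1,\dots,\omega_g$ of $V$, and put $\theta:=\sum_a\omega_a\omega_a\st$.

\begin{result}[Macdonald \cite{Mac}]\label{r:mac}
The ring $H^*(Y^{(n)},\C)$ is generated by $\eta$ and the classes $\omega_a,\omega_a\st$. If $n\geq2$, then $H^{1,1}(Y^{(n)})=\C\eta\oplus(V\otimes\overline V)$. For $I\subset\{1,\dots,g\}$ with $|I|\leq n$,
\[
 \int_{Y^{(n)}}\eta^{n-|I|}\prod\nolimits_{a\in I}\omega_a\omega_a\st=1.
\]
A monomial containing exactly one of $\omega_a$ and $\omega_a\st$, for some $a$, has integral zero.
\end{result}

Write $[t]_k:=t(t-1)\cdots(t-k+1)$. Result~\ref{r:mac} gives, for $\omega,\omega'\in V$,
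\begin{equation}\label{e:int}
 \int\theta^k\eta^{n-k}=[g]_k,\qquad
 \int\omega\,{\omega'}\st\,\theta^k\eta^{n-1-k}=[g-1]_k\,\ip{\omega}{\omega'}.
\end{equation}

\begin{lemma}\label{l:affine}
Let $n\geq2$, $\omega\in V$ and $\psi\in H^{1,2}(Y^{(n)})$. There is a polynomial $c$ of degree at most one such that
\[
 \int\omega\,\psi\,\theta^k\eta^{n-2-k}=[g-1]_k\,c(k),\qquad 0\leq k\leq n-2.
\]
\end{lemma}
\begin{proof}
Write $\omega\psi=\eta\chi_1+\chi_2$, where $\chi_j$ is a polynomial of type $(j,j)$ in the $1$-forms. By Result~\ref{r:mac}, $\int\chi_j\theta^k\eta^{n-j-k}=[g-j]_k\int\chi_j\eta^{n-j}$. Finally, $(g-1)[g-2]_k=(g-1-k)[g-1]_k$.
\end{proof}

We shall also use traces. Let $F:W\to S$ be a surjective holomorphic map of degree $N$ between projective manifolds of equal dimension, and let $\mathcal G$ be a holomorphic vector bundle on $S$. Push-forward of currents defines maps
\[
 F_*:H^j(W,\Omega^i_W\otimes F^*\mathcal G)\longrightarrow H^j(S,\Omega^i_S\otimes\mathcal G).
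\]
They commute with bundle maps $\mathcal G\to\mathcal G'$ and satisfy the projection formula. In particular $F_*F^*$ is multiplication by $N$. For $j=0$, the value of the push-forward at a regular value of $F$ is the sum over the $N$ sheets.

\section{The tangent bundle and its cohomology}\label{s:tangent}

For a line bundle $L$ on $Y$, let $L^{[m]}:=q_*\rho^*L$, where $\rho:Y\times Y^{(m-1)}\to Y$ is the projection. This is the vector bundle on $Y^{(m)}$ with fibre $H^0(L|_D)$ at $D$. A section $s$ of $L$ gives a section of $L^{[m]}$, hence a map
\[
 H^1\big(Y^{(m)},(L^{[m]})^\vee\big)\to H^1(Y^{(m)},\OO)=H^1(Y,\OO),\qquad \epsilon\mapsto\epsilon(s).
\]

\begin{lemma}\label{l:taut}
Let $m\geq1$ and $\deg L\geq 2g-3$. Then $(L^{[m]})^\vee$ has no non-zero section. For each $\epsilon\in H^1(Y^{(m)},(L^{[m]})^\vee)$ there is a $\kappa\in H^1(Y,L^{-1})$ such that $\epsilon(s)=\kappa s$ for all $s\in H^0(Y,L)$.
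\end{lemma}
\begin{proof}
We may assume that $m\geq2$. The ramification divisor of $q$ is $R=\{(y,D):y\leq D\}$. By duality for the finite map $q$,
\[
 (L^{[m]})^\vee\cong q_*\big(\rho^*L^{-1}(R)\big).
\]
Under this isomorphism, pairing with $s$ is multiplication by $s$ followed by the trace $q_*\OO(R)\to\OO$, which extends the usual trace on $q_*\OO$.

The restriction of $\OO(R)$ to $\{y\}\times Y^{(m-1)}$ is $\OO(H_y)$. Pull back to $Y^{m-1}$ and take invariants in the K\"unneth formula. This gives $H^0(\OO(H_y))=\C$ and $H^1(\OO(H_y))=H^1(Y,\OO(y))$. Moreover, the map $H^1(\OO)\to H^1(\OO(H_y))$ is the natural surjection $V^*\to H^0(K(-y))^*$. By Grauert's theorem, $\rho_*\OO(R)=\OO_Y$, and $Q:=R^1\rho_*\OO(R)$ is the bundle defined by
\[
 0\to K^{-1}\to V^*\otimes\OO_Y\to Q\to0 .
\]

We claim that $H^0(Y,Q\otimes L^{-1})=0$. This follows from the semistability of $Q$ \cite{PR}, but here is a direct argument. Otherwise $Q$ has a line subbundle of degree at least $2g-3$. The quotient $Q'$ is globally generated, of rank $g-2\geq1$ and of degree at most one. As $Y\neq\PP^1$, the globally generated line bundle $\det Q'$ is trivial, and hence so is $Q'$. Then $Q^\vee$ has a non-zero section. But $H^0(Q^\vee)$ is the kernel of the identity map $V\to H^0(K)$. This proves the claim.

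By the Leray spectral sequence, pull-back and the inclusion $\OO\subset\OO(R)$ now give isomorphisms
\[
 H^j(Y,L^{-1})\cong H^j\big(Y\times Y^{(m-1)},\rho^*L^{-1}(R)\big),\qquad j=0,1.
\]
For $j=0$ this space is zero. For $j=1$, let $\kappa$ correspond to $\epsilon$. Then $\epsilon(s)$ is the trace of $\rho^*(\kappa s)$, which is the class identified with $\kappa s$.
\end{proof}

From now on let $n\geq2$ and $S:=Y^{(n)}$. To each $c\in H^{1,1}(S)$ we attach $A_c\in\End(V)$, linearly in $c$, by
\[
 A_\eta:=0,\qquad A_{\omega\,{\omega'}\st}:=\ip{\,\cdot\,}{\omega'}\,\omega .
\]
Thus $A_\theta=\Id$, and $A_c=0$ if and only if $c\in\C\eta$. For $\delta\in H^1(S,\Omega_S\otimes T_S)$ and $\omega\in V$, let $\delta(\omega)\in H^{1,1}(S)$ be the contraction of $\omega$ with the factor $T_S$.

The first part of the next proposition is a case of \cite[Theorem~1.1]{Kr}. For non-hyperelliptic $Y$, the group appearing in the second part is also computed in \cite{Kr}.

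\begin{proposition}\label{p:end}
$(a)$ Every holomorphic endomorphism of $T_S$ is a constant multiple of the identity.

$(b)$ Let $\delta\in H^1(S,\Omega_S\otimes T_S)$ and $p\in Y$. Suppose that $\alpha_j\in H^0(K(-p))$ and $\alpha_j'\in V$ satisfy $\sum_j\alpha_j\alpha'_j=0$ in $H^0(Y,K^{2})$. Then
\[
 \sum\nolimits_j\big(A_{\delta(\alpha_j)}\alpha_j'\big)(p)=0 .
\]
\end{proposition}
\begin{proof}
Fix a local coordinate $y$ at $p$, and let $\jmath:Y^{(n-1)}\to S$ be the map $D\mapsto p+D$. Then $\partial_p:=dq(\partial/\partial y)$ is a section of $\jmath^*T_S$. Put $L:=K(-p)$. Since $\Omega_S=K^{[n]}$ \cite[Chapter~IV, \S2]{ACGH}, evaluation at $p$ gives an exact sequence
\begin{equation}\label{e:seq}
 0\to L^{[n-1]}\to\jmath^*\Omega_S\to\OO\to0,
\end{equation}
in which the last map is contraction with $\partial_p$.

$(a)$ By the dual of \eqref{e:seq} and Lemma~\ref{l:taut}, $H^0(\jmath^*T_S)=\C\partial_p$. So an endomorphism of $T_S$ multiplies $\partial_p$ by a number that depends only on $p$. It depends holomorphically on $p$, hence is constant. At a reduced divisor $y_1+\dots+y_n$, the vectors $\partial_{y_j}$ span the tangent space, and $(a)$ follows.

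$(b)$ Restricting by $\jmath$ and contracting with $\partial_p$ defines a map
\[
 H^1(S,\Omega_S)\to H^1(Y^{(n-1)},\OO)=V^*,\qquad c\mapsto c_p .
\]
The class $c_p$ is the K\"unneth component of $q^*c$ in $H^{1,0}(Y)\otimes H^{0,1}(Y^{(n-1)})$, evaluated at $p$. This component vanishes for $c=\eta$, and is $\omega\otimes{\omega'}\st$ for $c=\omega\,{\omega'}\st$. Hence, up to a universal non-zero constant, $c_p$ is the functional $\alpha'\mapsto(A_c\alpha')(p)$.

In the same way $\delta$ gives $\delta_p\in H^1(Y^{(n-1)},\jmath^*T_S)$, and $\delta(\alpha)_p$ is the contraction of $\delta_p$ with $\alpha$. If $\alpha\in H^0(L)$, then $\alpha$ restricts to a section of the subbundle $L^{[n-1]}$ in \eqref{e:seq}. By Lemma~\ref{l:taut}, there is a $\kappa\in H^1(Y,L^{-1})$ with $\delta(\alpha)_p=\kappa\alpha$ for all such $\alpha$. The sum in $(b)$ is therefore a multiple of the Serre pairing of $\kappa$ with $\sum_j\alpha_j\alpha_j'\in H^0(L\otimes K)$, which is zero.
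\end{proof}

\section{Technical propositions}\label{s:tech}

Throughout this section, $n\geq2$, $X$ is a compact Riemann surface, $M$ is a connected projective manifold \emph{of dimension $n-1$}, and
\[
 F:W:=X\times M\longrightarrow S=Y^{(n)}
\]
is a surjective holomorphic map, of degree $N$. The surface $Y$ is allowed to be a plane quartic. We use the same symbol for a class on $X$ or $M$ and for its pull-back to $W$.

Put $V_X:=H^0(X,K_X)$. For $c\in H^*(S)$, let $c_M$ be the restriction of $F^*c$ to a slice $\{x\}\times M$. There is a linear map $u:V\to V_X$ such that
\[
 F^*\omega=u\omega+\omega_M\qquad\forall\omega\in V.
\]
Let $u^\dagger$ be its adjoint. Let $e\in H^2(X)$ be the class of a point, and put $Z:=F_*e\in H^{1,1}(S)$. Thus $\int_Mc_M=\int_SZc$. Finally, let $d_XF\in H^0(W,\Omega_W\otimes F^*T_S)$ be the partial differential of $F$ along $X$. Its contraction with $\omega$ is $u\omega$.

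\begin{proposition}\label{p:class}
$(a)$ $F_*(u\omega)=(N/n)\,\omega$ for all $\omega\in V$. In particular, $u$ is injective.

$(b)$ $Z=a\eta+b\theta$ for real numbers $a$ and $b$.

$(c)$ If $Y$ is not a plane quartic, then $b=0$.
\end{proposition}
\begin{proof}
$(a)$ By Proposition~\ref{p:end}$(a)$, $F_*(d_XF)$ is a multiple of the identity. At a regular value of $F$ it is a sum of $N$ projections of rank one, so its trace is $N$. Hence $F_*(d_XF)=(N/n)\Id$. Now contract with $\omega$.

$(b)$ For $\beta\in V_X$, consider $\delta:=F_*(d_XF\wedge\beta\st)\in H^1(S,\Omega_S\otimes T_S)$. Then
\[
 \delta(\omega)=F_*(u\omega\,\beta\st)=\ip{u\omega}{\beta}\,Z.
\]
Since $u$ is injective, every linear functional on $V$ is of the form $\ip{u\,\cdot\,}{\beta}$. Put $A:=A_Z$. Proposition~\ref{p:end}$(b)$ thus shows that
\begin{equation}\label{e:rel}
 \sum\nolimits_j(A\alpha_j')(p)\,\alpha_j=0\quad\text{in }V
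\end{equation}
whenever $\alpha_j\in H^0(K(-p))$, $\alpha'_j\in V$ and $\sum_j\alpha_j\alpha_j'=0$.

As $g\geq3$, the space $H^0(K(-p))$ has dimension at least two. Apply \eqref{e:rel} to the relation $\alpha\alpha'-\alpha'\alpha=0$, with $\alpha,\alpha'$ independent elements of this space. We find that $A$ preserves $H^0(K(-p))$ for each $p$. So every point of the canonical image of $Y$ is an eigenline of the transpose of $A$. That image is irreducible and spans $\PP(V^*)$. Hence $A=b\,\Id$ for some $b$, and $Z=a\eta+b\theta$. The coefficients are real because $Z$, $\eta$ and $\theta$ are.

$(c)$ If $g\geq4$, then $\dim S^2V>3g-3=\dim H^0(K^2)$. If $Y$ is hyperelliptic of genus three, its canonical image is a conic. In both cases some non-zero $P\in S^2V$ maps to zero in $H^0(K^2)$.

The singular locus of the quadric $\{P=0\}$ is a proper linear subspace. Choose $p\in Y$ whose canonical image is not in it, and $\alpha_0\in V$ with $\alpha_0(p)\neq0$. Then
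\[
 P=\alpha_1\alpha_0+P',\qquad 0\neq\alpha_1\in H^0(K(-p)),\quad P'\in S^2H^0(K(-p)).
\]
For this relation, \eqref{e:rel} reads $b\,\alpha_0(p)\,\alpha_1=0$. Hence $b=0$.
\end{proof}

For $\beta\in V_X$ we define a map $\partial_\beta:H^*(S)\to H^{*-1}(M)$. If $\sum_j\beta_jc_j$ is the K\"unneth component of $F^*c$ in $H^{1,0}(X)\otimes H^*(M)$, we put $\partial_\beta c:=\sum_j\ip{\beta_j}{\beta}c_j$. Then
\[
 \partial_\beta(cc')=(\partial_\beta c)\,c'_M+(-1)^{\deg c}c_M\,\partial_\beta c' .
\]
Writing $\xi:=u^\dagger\beta$, we have
\begin{equation}\label{e:der}
 \partial_\beta\omega=\ip{\omega}{\xi},\qquad\partial_\beta\omega\st=0,\qquad\partial_\beta\theta=\xi\st_M .
\end{equation}
We do not know $\gamma_\beta:=\partial_\beta\eta\in H^{0,1}(M)$. The next proposition eliminates it.

\begin{proposition}\label{p:adj}
For all $\beta\in V_X$,
\begin{equation}\label{e:adj}
 F_*\beta=\big(a+(g+1-n)b\big)\,u^\dagger\beta .
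\end{equation}
If $n\geq3$, then also, for $\omega\in V$ and $k=0,1$,
\begin{equation}\label{e:gamma}
 \int_M\omega_M\,\gamma_\beta\,\theta_M^k\,\eta_M^{n-2-k}=[g-1]_k\,b\,\ip{u\omega}{\beta}.
\end{equation}
\end{proposition}
\begin{proof}
For $\Phi\in H^{n,n-1}(S)$, the projection formula gives
\begin{equation}\label{e:top}
 \int_S\Phi\,(F_*\beta)\st=\int_WF^*\Phi\,\beta\st=\int_M\partial_\beta\Phi .
\end{equation}
Take $\Phi=\omega\,\theta^k\eta^{n-1-k}$, with $0\leq k\leq\min(2,n-1)$. By \eqref{e:int}, the left-hand side is $[g-1]_k\ip{\omega}{F_*\beta}$. By \eqref{e:der}, the right-hand side is
\begin{multline*}
 \ip{\omega}{\xi}\int_SZ\,\theta^k\eta^{n-1-k}-k\int_SZ\,\omega\,\xi\st\theta^{k-1}\eta^{n-1-k}\\
 -(n-1-k)\int_M\omega_M\gamma_\beta\,\theta_M^k\eta_M^{n-2-k},
\end{multline*}
where a term with coefficient zero is omitted. By \eqref{e:int}, the first two terms add up to $\ip{\omega}{\xi}$ times
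\[
 a\big([g]_k-k[g-1]_{k-1}\big)+b\big([g]_{k+1}-k[g-1]_k\big)=[g-1]_k\big(a+(g-k)b\big).
\]
Apply Lemma~\ref{l:affine} to $\psi=F_*(e\gamma_\beta)$. It shows that the last integral is $[g-1]_k\,c(k)$, where $c$ is a polynomial of degree at most one. Since $g\geq 3$ and $k\leq2$, we may divide by $[g-1]_k$, and obtain
\begin{equation}\label{e:poly}
 \ip{\omega}{F_*\beta}=\big(a+(g-k)b\big)\ip{\omega}{\xi}-(n-1-k)\,c(k).
\end{equation}

If $n=2$, the case $k=1$ is \eqref{e:adj}. If $n\geq3$, both sides of \eqref{e:poly} are polynomials in $k$ of degree at most two that agree at $k=0,1,2$. So they agree identically. Setting $k=n-1$ gives \eqref{e:adj}. The coefficient of $k^2$ shows that $c$ is constant, and that of $k$ shows that $c=b\ip{\omega}{\xi}$. This is \eqref{e:gamma}.
\end{proof}

We now turn this cohomological information into a pointwise identity.

\begin{proposition}\label{p:key}
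Suppose that $b=0$. Then there is a non-constant holomorphic map $\phi:X\to Y$ such that $\phi(x)\leq F(x,z)$ for all $(x,z)\in X\times M$.
\end{proposition}
\begin{proof}
\noindent{\bf Step 1.} \emph{An integral that vanishes.}

Fix $\omega\in V$ of norm one. Proposition~\ref{p:class}$(a)$ and \eqref{e:adj} give $a\,u^\dagger u=(N/n)\Id$, whence $a\|u\omega\|^2=N/n$. Put
\[
 \alpha:=u\omega-\tfrac1nF^*\omega\in H^0(W,\Omega_W),\qquad\lambda:=n\eta-\omega\omega\st\in H^{1,1}(S).
\]
By the projection formula and Proposition~\ref{p:class}$(a)$,
\[
 F_*(\alpha\alpha\st)=\|u\omega\|^2\,a\eta-\frac{2N}{n^2}\,\omega\omega\st+\frac{N}{n^2}\,\omega\omega\st=\frac N{n^2}\,\lambda .
\]
By \eqref{e:int}, $\int_S\lambda^n=n^n-n\cdot n^{n-1}=0$. Therefore
\begin{equation}\label{e:zero}
 \int_W\alpha\alpha\st\,(F^*\lambda)^{n-1}=0 .
\end{equation}

\noindent{\bf Step 2.} \emph{The pointwise identity.}

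The pull-back of $\eta$ to $Y^n$ is represented by $\sum_j\omega(y_j)\wedge\omega(y_j)\st$. So the pull-back of $\lambda$ is represented by the semipositive form
\[
 \Lambda:=\sum\nolimits_{j<k}\big(\omega(y_j)-\omega(y_k)\big)\wedge\big(\omega(y_j)-\omega(y_k)\big)\st .
\]
Let $\widehat W$ be a desingularization of an irreducible component of $W\times_SY^n$. It maps generically finitely onto both $W$ and $Y^n$. The form $\alpha\wedge\alpha\st\wedge\Lambda^{n-1}$ on $\widehat W$ is non-negative, and has integral zero by \eqref{e:zero}. Hence it vanishes identically.

Choose a small connected open set $U\subset W$, independent of $\omega$, with these properties:
\begin{itemize}
\item $U$ lifts to $\widehat W$, so that $F=y_1+\dots+y_n$ on $U$, and $(y_1,\dots,y_n)$ embeds $U$ in $Y^n$;
\item at each point of $U$, the canonical images of $y_1,\dots,y_n$ are pairwise distinct.
\end{itemize}
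We use local coordinates on $Y$ and $X$, and now write $\omega(y_j)$ and $(u\omega)(x)$ for the coefficients of these forms. Where no $\omega(y_j)$ vanishes, $\Lambda$ has rank $n-1$, and its kernel is spanned by
\[
 v:=\sum\nolimits_j\frac1{\omega(y_j)}\,\frac{\partial}{\partial y_j}.
\]
The vanishing of $\alpha\wedge\alpha\st\wedge\Lambda^{n-1}$ means that $\alpha(v)=0$. Since $(F^*\omega)(v)=n$, this says that
\begin{equation}\label{e:frac}
 \sum_{j=1}^n\frac{\partial x}{\partial y_j}\,\frac1{\omega(y_j)}=\frac1{(u\omega)(x)} .
\end{equation}

\noindent{\bf Step 3.} \emph{Construction of $\phi$.}

At a fixed point of $U$, \eqref{e:frac} is an identity between rational functions of $\omega\in V$. The linear forms $\omega\mapsto\omega(y_j)$ are pairwise non-proportional. So the left-hand side has one polar hyperplane for each $j$ with $\partial x/\partial y_j\neq0$. The right-hand side has exactly one. After shrinking $U$ and renumbering, $x$ is therefore a function of $y_1$ alone, with non-zero derivative. Thus $y_1=\phi(x)$ on $U$, for a locally defined, non-constant holomorphic map $\phi$. Now \eqref{e:frac} says that $u\omega=\phi^*\omega$ for all $\omega$.

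Fix $z_0\in M$. By the last identity, the maps $x\mapsto\OO(F(x,z_0))$ and $x\mapsto\OO(\phi(x))$ into ${\rm Pic}(Y)$ have the same differential. So they differ by a translation where $\phi$ is defined. By the identity theorem, the first map sends all of $X$ into a translate of the embedded curve $Y$. This extends $\phi$ holomorphically to $X$. The conclusion follows from $(*)$.
\end{proof}

\section{The proof of Theorem~\ref{t:split}}\label{s:split}

\begin{proof}[The proof of Theorem~\ref{t:split}]
We may assume that $M$ is projective. Indeed, $z\mapsto F(\cdot,z)$ is a holomorphic map from $M$ to the space of holomorphic maps $X\to Y^{(n)}$, whose connected components are quasi-projective. By the theorems of Remmert and Chow, its image is an irreducible projective variety $M_0$. The map $F$ factors through the evaluation map $X\times M_0\to Y^{(n)}$. In view of $(*)$, the theorem for a desingularization of $M_0$ implies the theorem for $M$.

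We shall use the following consequence of Bertini's theorem: every non-zero subspace of $T_zM$ is the tangent space at $z$ of a connected closed submanifold of $M$.

Let $r$ be the generic rank of the partial differential $d_MF$. Since $F$ is surjective, $r=n$ or $r=n-1$.
\smallskip

\noindent{\bf Case 1.} $r=n$. We show that $F$ is independent of $x$.

Suppose first that $n=1$. Write $F^*\omega=u\omega+\omega_M$ as before, and let $\omega,\omega'\in V$ be independent. Then $\omega_M$ and $\omega'_M$ are independent, since $r=1$. From $F^*\omega\wedge F^*\omega'=0$ we get $u\omega\otimes\omega_M'=u\omega'\otimes\omega_M$, so $u\omega=u\omega'=0$. Hence $u=0$, and $d_XF=0$.

Now let $n\geq2$, and suppose that $d_XF\not\equiv0$. Choose a point $(x,z)$ at which $d_XF\neq0$, $d_MF$ is onto, and the divisor $D:=F(x,z)$ is reduced. Choose a hyperplane $T\subset T_DY^{(n)}$ that does not contain the image of $d_XF$, and that differs from the $n$ hyperplanes $T_DH_p$, $p\leq D$. Let $M'\subset M$ be a connected closed submanifold of dimension $n-1$ through $z$ such that $d_MF(T_zM')=T$.

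The restriction of $F$ to $X\times M'$ has rank $n$ at $(x,z)$, so it is surjective. By Propositions~\ref{p:class}$(c)$ and~\ref{p:key}, $F(\{x\}\times M')\subset H_p$ for some $p$. Hence $T=T_DH_p$, a contradiction.
\smallskip

\noindent{\bf Case 2.} $r=n-1$.

If $n=1$, then $F$ depends only on $x$, and we are done. Let $n\geq2$. Choose a connected closed submanifold $M'\subset M$ of dimension $n-1$ such that $F|_{X\times M'}$ has rank $n$ at some point. Propositions~\ref{p:class}$(c)$ and~\ref{p:key} give a non-constant $\phi:X\to Y$ with $F(\{x\}\times M')\subset H_{\phi(x)}$ for all $x$.

For general $x$, the sets $F(\{x\}\times M')$, $F(\{x\}\times M)$ and $H_{\phi(x)}$ are irreducible of dimension $n-1$. The first is contained in the other two, so all three coincide. By $(*)$, $G:=F-\phi$ is a holomorphic map $X\times M\to Y^{(n-1)}$, and $G(x,\cdot)$ is surjective for general $x$. By Case~1, $G$ is independent of $x$.
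\end{proof}

\section{The proof of Theorem~\ref{t:sym}}\label{s:sym}

For symmetric squares of plane quartics we need the converse of Abel's theorem, which for $d=4$ is due to Lie. This case of Theorem~\ref{t:sym} can also be read off from \cite[Corollary~26]{Sch}.

\begin{result}[{\cite{Gr}; see also \cite[Chapter~4]{PP}}]\label{r:abel}
Let $C_1,\dots,C_d$ be germs of smooth curves in $\PP^2$ that meet a line $\ell_0$ transversally at distinct points. For lines $\ell$ near $\ell_0$, put $p_j(\ell):=\ell\cap C_j$. If there are holomorphic $1$-forms $\tau_j\not\equiv0$ on $C_j$ with $\sum_jp_j^*\tau_j=0$, then all the $C_j$ lie on an algebraic curve of degree $d$.
\end{result}

\begin{proof}[The proof of Theorem~\ref{t:sym}]
Clearly $m\geq n$. In Steps~1--3 we assume that $m=n\geq2$. We apply Section~\ref{s:tech} with $M=X^{(n-1)}$ to the map $(x,D)\mapsto F(x+D)$.
\smallskip

\noindent{\bf Step 1.} \emph{The case $b=0$.}

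Proposition~\ref{p:key} gives a non-constant $\phi:X\to Y$ with $\phi(x)\leq F(x+D)$ for all $x$ and $D$. Thus $F(x_1+\dots+x_n)$ contains each $\phi(x_j)$. These points are distinct for general $x_1,\dots,x_n$, so $F=\Sym^n(\phi)$. By Proposition~\ref{p:class}$(c)$, it only remains to consider plane quartics.
\smallskip

\noindent{\bf Step 2.} \emph{If $n\geq3$, then $b=0$ for plane quartics as well.}

We have $H^{1,0}(M)=V_X$, and $\omega_M=u\omega$ under this identification. Let $\eta_X$ be the analogue of $\eta$ on $X^{(n)}$, and let $(\beta_j)$ be an orthonormal basis of $V_X$. On $X^{(n)}$ we can write
\[
 F^*\eta=t\,\eta_X+\sum\nolimits_j(B\beta_j)\,\beta_j\st,\qquad t\in\mathbb R,\quad B\in\End(V_X).
\]
Here $B$ is self-adjoint, since $F^*\eta$ is real. Pulling back to $X\times M$, we find that $\gamma_\beta=(B\beta)\st$.

Suppose that $b\neq0$. If $B\beta=0$, then \eqref{e:gamma} shows that $\beta$ is orthogonal to $u(V)$. As $B$ is self-adjoint, $u(V)$ lies in the range of $B$. Take $\omega\in V$ of norm one, and $\beta$ with $B\beta=u\omega$. Then $\gamma_\beta=\omega_M\st$. By \eqref{e:int}, the left-hand side of \eqref{e:gamma} equals
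\[
 \int_SZ\,\omega\omega\st\,\theta^k\eta^{n-2-k}=[g-1]_k\big(a+(g-1-k)b\big).
\]
Hence $a+(g-1-k)b=b\ip{u\omega}{\beta}$ for both $k=0$ and $k=1$. This forces $b=0$, a contradiction.
\smallskip

\noindent{\bf Step 3.} \emph{The case where $n=2$ and $Y$ is a plane quartic.}

Since $u$ is injective, the linear system $u(V)$ defines a non-constant holomorphic map $\phi:X\to\PP(V^*)=\PP^2$. On a small open set $U\subset X^2$, write $F(x_1+x_2)=y_1+y_2$. Then, as $1$-forms on $U$,
\begin{equation}\label{e:abel}
 (u\omega)(x_1)+(u\omega)(x_2)=\omega(y_1)+\omega(y_2)\qquad\forall\omega\in V.
\end{equation}
If $\omega$ vanishes at $y_1$ and $y_2$, then $u\omega$ vanishes at $x_1$ and $x_2$. So, away from the base points of $u(V)$, both $\phi(x_1)$ and $\phi(x_2)$ lie on the line $\ell$ through $y_1$ and $y_2$.

The map $(x_1,x_2)\mapsto\ell$ is generically finite. After shrinking $U$, we may assume that it is an open embedding, that $\phi$ is an embedding near $x_1$ and $x_2$, that $\ell$ is transverse to $Y$ and $\phi(X)$, and that $\phi(x_1)\neq\phi(x_2)$.

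If some $\phi(x_j)$ coincides with some $y_i$ throughout $U$, then $\phi(X)=Y$. In this case $(*)$ and the argument of Step~1 give $F=\Sym^2(\phi)$. Otherwise, after shrinking $U$ again, the points $\phi(x_1),\phi(x_2),y_1,y_2$ are distinct. Apply Result~\ref{r:abel} to \eqref{e:abel}, for any $\omega\neq0$. The four germs traced by these points lie on a quartic, which contains $Y$ and so equals $Y$. Hence $\phi(X)=Y$, and $y_1+y_2=\iota(\phi(x_1)+\phi(x_2))$ on $U$. Thus $F=\iota\circ\Sym^2(\phi)$.
\smallskip

\noindent{\bf Step 4.} \emph{The case $m>n$ does not occur.}

Suppose that $m>n$. For $D\in X^{(m-n)}$, let $F_D:X^{(n)}\to Y^{(n)}$ be the map $D'\mapsto F(D+D')$. Its degree is $\int(F^*\eta)^n\eta_X^{m-n}$. This is positive, because $\eta$ and $\eta_X$ are K\"ahler classes and $F$ has generic rank $n$. So each $F_D$ is surjective.

By Steps~1--3 and de Franchis's theorem, there are only finitely many surjective holomorphic maps $X^{(n)}\to Y^{(n)}$. By continuity, $F_D$ is independent of $D$. Then $F(x_1+\dots+x_m)$ is independent of $x_m$. By symmetry $F$ is constant, a contradiction.
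\end{proof}

\section{The proof of Theorem~\ref{t:sharp}}\label{s:sharp}

For $n\geq3$ and $Y$ of genus two, $Y^{(n)}$ is the bundle of lines in a vector bundle $E$ on the Jacobian $J$, a \emph{Picard bundle}. We need the following facts, in which $\theta$ is the class of the theta divisor.

\begin{result}\label{r:picard}
The bundle $E$ has rank $n-1$, $c_1(E)=-\theta$ and $c_2(E)=1$ \cite[Chapter~VII]{ACGH}. It is slope-stable with respect to $\theta$ \cite{EL}. If a translate of $E$, tensored with some $L\in{\rm Pic}^0(J)$, is isomorphic to $E$, then the translation and $L$ are both trivial \cite{Ke1}, \cite[\S2]{BG}.
\end{result}

\begin{result}[{\cite[Theorem~4.C.3 and Lemma~4.C.5]{HL}}]\label{r:wall}
Let $E$ be a vector bundle of rank $r$ on a smooth projective surface, and put $\Delta:=2rc_2(E)-(r-1)c_1(E)^2$. If $E$ is slope-stable for one polarization but not for another, then there is a divisor class $\xi$ with $-r^2\Delta/4\leq\xi^2<0$.
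\end{result}

\begin{proof}[The proof of Theorem~\ref{t:sharp}]
A map of $n$ variables as in Corollary~\ref{c:curves} sends each slice $\{x_1=\text{const}\}$ onto some $H_p$. We use this criterion in the first three cases.
\smallskip

\noindent{\bf Case 1.} \emph{Genus zero.} Here $Y^{(n)}=\PP^n$, and the hyperplanes $H_p$ form a rational normal curve in the dual space. An automorphism of $\PP^n$ that does not preserve this curve proves $(b)$. Its composition with the quotient map $Y^n\to Y^{(n)}$ proves $(a)$.
\smallskip

\noindent{\bf Case 2.} \emph{Genus one.} Using the group law, consider the isogeny of $Y^n$ that adds the sum of all the coordinates to each coordinate. It commutes with permutations, so it induces a surjective self-map of $Y^{(n)}$. None of its components is constant on a slice $\{x_1=\text{const}\}$. This proves $(a)$ and $(b)$.
\smallskip

\noindent{\bf Case 3.} \emph{Plane quartics.} The map $(x_1,\dots,x_n)\mapsto\iota(x_1+x_2)+x_3+\dots+x_n$ is surjective. It sends no slice $\{x_1=\text{const}\}$ into an $H_p$, because the pencil $|K-x_1|$ has no base point.
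\smallskip

\noindent{\bf Case 4.} \emph{Genus two, part $(a)$.} The surface $Y^{(2)}$ is the blow-up of $J$ at the origin. Let $X\subset J$ be a smooth curve of class $3\theta$. The difference map $X\times X\to J$ is surjective. Its scheme-theoretic fibre over the origin is the diagonal, a Cartier divisor. So it lifts to a surjective holomorphic map $F_2:X\times X\to Y^{(2)}$. Put
\[
 F:=F_2(x_1,x_2)+y_3+\dots+y_n:X\times X\times Y^{n-2}\to Y^{(n)}.
\]
As $x_1$ varies, the line bundle $\OO(F)$ traces a translate of $X$. For a map as in Corollary~\ref{c:curves} it would trace a translate of $Y$.
\smallskip

\noindent{\bf Case 5.} \emph{Genus two, part $(b)$.} Put $r:=n-1$. For each integer $k$ with $1\leq k\leq r^2/4$, choose an odd prime modulo which $-k$ is not a square. Let $d$ be twice the product of the distinct primes chosen. Then $\mathfrak o:=\Z[\sqrt d]$ is the ring of integers of a real quadratic field, and its norm form takes no value in $[-r^2/4,-1]$.

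Let $(J,\theta)$ be a principally polarized abelian surface with $\End(J)=\mathfrak o$ \cite[Chapter~9]{BL}. Being simple, it is the Jacobian of a compact Riemann surface $Y$ of genus two. Its N\'eron--Severi group is identified with $\mathfrak o$, with $\theta$ corresponding to $1$. The self-intersection is twice the norm, and pull-back by $\varepsilon\in\mathfrak o$ is multiplication by $\varepsilon^2$ \cite[Chapter~5]{BL}.

Fix a unit $\varepsilon\in\mathfrak o$ of infinite order with $\varepsilon\equiv1\pmod r$. If $n=2$, then $\varepsilon$ lifts to the blow-up $Y^{(2)}$ of $J$.

Let $n\geq3$. The Picard bundle $E$ has $\Delta=2$. By Results~\ref{r:picard} and~\ref{r:wall} and the choice of $d$, it is slope-stable for every polarization. Since $(\varepsilon^k)^*\theta\equiv\theta\pmod r$, there are line bundles $L_k$ such that
\[
 E_k:=(\varepsilon^k)^*E\otimes L_k,\qquad k\in\Z,
\]
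has first Chern class $-\theta$. Each $E_k$ has $\Delta=2$, hence $c_2=1$, and is slope-stable with respect to $\theta$. So all the $E_k$ lie in one moduli space $\mathcal M$ of stable sheaves, which is of finite type \cite{HL}.

By Riemann--Roch and Serre duality, the tangent space ${\rm Ext}^1(E_k,E_k)$ of $\mathcal M$ has dimension $2+\Delta=4$. The group $J\times{\rm Pic}^0(J)$ acts on $\mathcal M$ by translation and tensor product. By Result~\ref{r:picard}, the stabilizer of $E_k$ is trivial. The orbit of $E_k$ is thus compact of dimension four, so it is an irreducible component of $\mathcal M$.

There are finitely many components, so $E_k$ and $E_l$ lie in the same orbit for some $k\neq l$. Passing to projective bundles, we obtain an automorphism of $Y^{(n)}$ that covers an affine map of $J$ with linear part $\varepsilon^{k-l}$.

For every $n\geq 2$, the automorphism just constructed has infinite order. The surjective self-maps of $Y$ form a finite group, so it is not induced by one of them.
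\end{proof}

\end{document}
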